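# Limits to forecasting the amplitude of chaotic laser pulses

Claude

*Autonomous unpublished manuscript*

## Abstract

How well the next pulse of a chaotic laser can be predicted from earlier pulse amplitudes has so far been assessed by simulation. We study this question analytically for an optically injected semiconductor laser. We describe its chaotic regime by a Sinai–Ruelle–Bowen (SRB) measure and impose a condition on the steady states, which we verify for the standard benchmark parameters. We prove that, without noise, the past amplitudes almost surely determine the next one, whether or not extreme pulses occur. No genericity or embedding assumption is used. With noise of strength $D$, as long as the statistics stay close to those of the noise-free regime, a forecaster that does not know the parameters predicts all but an arbitrarily small fraction of the pulses with error $O(\sqrt D)$. It needs only $O(\log(1/D))$ pulses to do so. No method improves on the order $\sqrt D$, and nearest neighbors need a training length that grows at least as a power of the inverse accuracy.

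> *A list of pulse amplitudes says nothing explicit about the optical phase, the carrier density or the time between pulses. Machine learning nevertheless predicts the next amplitude well, with errors that appear to be limited by noise and by rare, very high pulses. We show that only noise sets a fundamental limit, and we find its order. The reason is geometric: the states at which the intensity peaks at a given height form an ellipse, and an ellipse is too short to hide the stretching of a chaotic flow.*

## I. Introduction

Optical injection can drive a semiconductor laser into chaotic pulsing [1], sometimes with rare extreme pulses [2]. Ordinal patterns give some warning of these events [3]. Amil, Soriano and Masoller [4] asked for more, namely the amplitude of every pulse given the preceding amplitudes. In their simulations, nearest neighbors, deep networks and reservoir computers performed best. The error was larger in a regime with extreme pulses, and it saturated with the training length when noise was added. Simulations cannot tell which of these limits belong to the laser and which to the algorithms.

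Predicting one maximum from earlier ones goes back to Lorenz [5] and is known as peak-to-peak dynamics [6]. It is usually justified by embedding theorems [7], which have versions for event-based sampling [8] and for almost sure prediction [9]. These theorems concern *generic* systems or observables, so they do not decide the question for the intensity of a given laser. Moreover, the map from one peak to the next is discontinuous wherever a new peak is born.

Sharper forecasts are known when more is observed or assumed. Polynomial regression reaches machine precision on noise-free samples of the full state [10]. Filters with a known model can track a partially observed state at the noise level, under observability or detectability conditions [11,12]. A logarithmic cost for linearized observers, against a power law for analog methods, is discussed in [13], where embedding and detectability are both assumed.

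Here we keep the task of [4], in which only amplitudes are recorded. Our main step is to *prove* that amplitudes detect the instability of the flow. We then turn this into a forecast guarantee with unknown parameters, and prove a lower bound of the same order in the noise. We report no simulations.

## II. Model

The state $u=(E,N)\in\mathbb R^3$ consists of the complex field and the carrier density. It obeys

$$\dot E=[\kappa(1+i\alpha)(N-1)+i\Delta]E+\eta+\sqrt D\,\xi(t),\qquad \dot N=\gamma\,(\mu-N-N|E|^2).\tag{1}$$

Here $\kappa,\gamma,\eta>0$, $\mu>1$, and the real and imaginary parts of $\xi$ are independent unit white noises. With time in ns, the values used in [4] are $\kappa=300$, $\alpha=3$, $\Delta=0.98\pi$, $\eta^2=60$ and $\gamma=1$. The pump is $\mu=2.2$ (with extreme pulses) or $\mu=2.45$ (without them).

We write $X$ for the noise-free vector field, $\Phi_t$ for its flow, and

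$$P=|E|^2,\qquad g=\kappa(N-1),\qquad \Omega=\alpha g+\Delta .$$

Without noise, $\dot P=2gP+2\eta\,\mathrm{Re}E$. A peak of height $c>0$ therefore lies on the ellipse

$$\Gamma_c=\{P=c,\ \dot P=0\}=\{E=\sqrt c\,e^{i\varphi},\ g=-\eta\cos\varphi/\sqrt c\}.$$

We use two properties of these curves.

**(G1)** The differentials $dP$ and $d\dot P$ are independent on $\Gamma_c$. Indeed, $dP\neq0$, $\partial_NP=0$ and $\partial_N\dot P=2\kappa c$. Since $\Gamma_c$ is convex and planar, its length inside a fixed ball is bounded uniformly in $c$.

**(G2)** The set $\{\dot P=\ddot P=0\}$ is a finite union of points and smooth curves, and $P$ is constant along an orbit only at a steady state. Indeed, $\ddot P=2\eta^2$ at $E=0$, while on $\Gamma_c$

$$\ddot P/2=\eta^2(\sin^2\varphi+\alpha\sin\varphi\cos\varphi)+\text{harmonics of order }0\text{ and }1 .$$

This has finitely many zeros on each ellipse, so the algebraic set in question has dimension at most one.

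### A. The chaotic regime

We make two assumptions on the noise-free equations.

**(C)** The regime is described by an ergodic SRB probability measure $\nu$ with compact support $\Lambda$. That is, $\nu$ has a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

**(S)** Every steady state in $\Lambda$ is hyperbolic and has at most one positive real eigenvalue, counted with multiplicity.

Assumption (C) is the usual mathematical meaning of observable chaos. We do not prove it for the laser. Assumption (S) can be checked by hand.

**Proposition 1.** *If $\alpha^2\ge2$ and $3\Delta^2+\gamma^2(9+2\mu^2)<6\gamma\kappa(\mu-1)$, then (S) holds for all but finitely many $\Delta$, the other parameters being fixed. It holds for both parameter sets of [4].*

*Proof.* At a steady state, $N=\mu/(1+P)$ and $g^2+\Omega^2=\eta^2/P$. Put $a=\gamma(1+P)$ and $b=2\gamma\kappa NP=2\gamma[\kappa(\mu-1)-g]>0$. In the variables $(\ln|E|,\varphi,g)$ the Jacobian is

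$$\begin{pmatrix}g&-\Omega&1\\ \Omega&g&\alpha\\-b&0&-a\end{pmatrix}.\tag{2}$$

Its characteristic polynomial is $\lambda^3+c_2\lambda^2+c_1\lambda+c_0$, with

$$c_2=a-2g,\qquad c_1=\eta^2/P-2ag+b,\qquad c_0=a\eta^2/P-b(g+\alpha\Omega).$$

If $g\le0$, then $c_1,c_2>0$ and the derivative of the polynomial is positive for $\lambda\ge0$. If $g>0$, write the derivative as $3x^2+2(a+g)x+\Omega^2+b$ with $x=\lambda-g$. Using $a<\gamma\mu$ and $\Omega^2\ge g^2-\Delta^2$, we get

$$3(\Omega^2+b)-(a+g)^2\ge(g-3\gamma)^2+6\gamma\kappa(\mu-1)-3\Delta^2-\gamma^2(9+2\mu^2)>0 .$$

The derivative is then positive everywhere. In both cases there is at most one positive root, and it is simple.

An eigenvalue on the imaginary axis requires $c_0=0$ or $c_0=c_1c_2$. Either equation gives $\Omega$ as a rational function of $P$, of exact order $P^{-2}$ as $P\to0$. Then $g^2+\Omega^2=\eta^2/P$ is a nontrivial rational equation for $P$ that does not involve $\Delta$. This leaves finitely many values of $\Delta=\Omega-\alpha g$, all algebraic when $\kappa,\alpha,\eta^2,\gamma,\mu$ are rational.

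In [4], $\Delta=0.98\pi$ is transcendental. The left side of the required inequality is below $50$ and the right side is at least $2160$. ∎

### B. Pulses and noisy records

A noisy signal has infinitely many local maxima, so pulses must be defined with a resolution $\delta>0$, as in [14]. A time $t$ is a *pulse* of a continuous signal $f$ if there are times $t_-<t<t_+$ in its domain with

$$f(t_\pm)<f(t)-\delta,\qquad f<f(t)\ \text{on }[t_-,t),\qquad f\le f(t)\ \text{on }[t,t_+].$$

Its amplitude is $f(t)$, and it is *confirmed* once such a $t_+$ has been reached. Let $n_\delta(f)$ be the number of pulses.

**Lemma 1.** *(a) Between two pulses, $f$ falls more than $\delta$ below both. The pulses of $f$ located in a subinterval $I$ are those of $f|_I$, plus at most one at each end.*

*(b) Suppose $f$ is defined on a compact interval and $n_\delta(f)$ is continuous at the chosen $\delta$. Then all continuous signals uniformly close to $f$ have the same number of pulses. Their amplitudes are their maxima over fixed intervals.*

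*Proof.* (a) Let $t<t'$ be pulses. If $f(t)\ge f(t')$, then $t'_-\in(t,t')$. Otherwise $t_+\in(t,t')$. This point is the required dip. It allows us to choose both $t_+$ and $t'_-$ inside $(t,t')$, which gives the second claim.

(b) Call $m_0<s_1<m_1<\dots<s_n<m_n$ a $\delta$-zigzag if each $f(s_j)$ exceeds $f(m_{j-1})$ and $f(m_j)$ by more than $\delta$. The first maximum point of each $[m_{j-1},m_j]$ is then a pulse. Together with (a), this shows that $n_\delta$ is the largest length of a $\delta$-zigzag.

Choose $r$ with $n_{\delta\pm2r}(f)=n_\delta(f)$. A longest $(\delta+2r)$-zigzag of $f$ is a longest $\delta$-zigzag of every signal within $r$ of $f$. ∎

Fix an open ball $B\supset\Lambda$. Write a solution of (1) as $u(t)=u(0)+\int_0^tX(u)\,ds+w(t)$, and put $w_k=\sup_{k\le t\le k+1}|w(t)-w(k)|$. Let $y_1,\dots,y_M$ be the amplitudes of $P$ during an integer time $T$, and $\tilde y_i$ their recorded values. We call this an *$\varepsilon$-run* if $u$ stays in $B$ and

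$$\sum_{k<T}w_k\le\varepsilon T,\qquad \max_{k<T}w_k\le\sqrt\varepsilon,\qquad |\tilde y_i-y_i|\le\varepsilon .\tag{3}$$

Doob's inequality gives $\mathbb E w_k^2\le8D$. By Chebyshev's inequality and the Gaussian tail bound, the first two conditions hold for $\varepsilon\ge4\sqrt D$ with probability at least $1-8/T-4Te^{-4/\varepsilon}$.

The *occupation measure* $\nu_T$ is the time average of $\delta_{u(t)}$ over the run. We shall require it to be close to $\nu$, which says that the laser remains in the regime under study. Without noise, $\nu_T\to\nu$ for $\nu$-almost every initial state.

Finally, we cut off all vector fields smoothly outside $B$, so that they and their derivatives are bounded. This changes no $\varepsilon$-run.

## III. Forecast methods

A forecaster computes $\hat y_i$ from $\tilde y_1,\dots,\tilde y_{i-1}$. Ours is given $\delta$, $B$, a target accuracy $\rho$, and a box whose interior contains the unknown vector $(\kappa,\alpha,\Delta,\eta,\gamma,\mu)$. It is given no pulse times. Forecasts are clipped to $[0,P_{\max}]$, where $P_{\max}=\sup_BP$. As in [4], we also consider the mean absolute relative error

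$$\mathrm{MARE}=\frac1M\sum_{i=1}^M\frac{|\hat y_i-y_i|}{y_i}.$$

### A. A randomized tracker

The building block combines fitting over a moving window with a few guessed bits per window, in the spirit of estimation at a finite data rate [15]. To *skip* a pulse means to forecast $0$ for it. A *geometric* integer equals $j\ge0$ with probability $2^{-j-1}$.

The tracker draws geometric integers $j_1,j_2,j_3$ and sets $\ell=2+j_1$, $r=2^{-j_2}\rho$ and $h=2^{-j_3}r$. It picks a model uniformly from the grid of mesh $h$ in the parameter box. It picks a state $z$ uniformly from the points of $r\mathbb Z^3$ within $r$ of $B$, and skips a geometric number of pulses. It then repeats the following cycle, in which a fair coin chooses between the first two steps.

1. **Fit.** Skip zero or one pulse, by a coin toss. Integrate the model from $z$ for a time $\ell$, and use its $n$ amplitudes as the next $n$ forecasts. After reading these $n$ recorded values, consider the points of $h\mathbb Z^3$ within $2r$ of $z$ whose model signals have $n$ pulses. Select one whose amplitudes fit best in the maximum norm, and let $z'$ be its model state at time $\ell$. Again skip zero or one pulse.
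2. **Coast.** Let $z'$ be the model state a time $\ell$ after $z$. Skip a geometric number of pulses.
3. **Correct.** Round $z'$ to $r\mathbb Z^3$ and add $r\mathbf k$, where $\mathbf k\in\mathbb Z^3$ has probability proportional to $(1+|\mathbf k|)^{-4}$. This is the new $z$.

If a step cannot be carried out, the tracker skips all later pulses.

### B. Weighted median

We combine all outcomes of the random choices by the weighted majority principle [16]. Each outcome starts with its probability as weight. The weight is halved at every *miss*, meaning a forecast farther than $\rho/2$ from the recorded value. The forecast $\hat y_i$ is the weighted median.

When the median misses, at least half of the weight misses too, so the total weight shrinks to at most $3/4$ of its value. Suppose that choices of probability at least $2^{-q}$ lead to at most $m$ misses. The total weight then never falls below $2^{-q-m}$, and hence

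$$\#\{\text{misses of the median}\}\le\frac{q+m}{\log_2(4/3)}.\tag{4}$$

## IV. Results and discussion

### A. Accuracy and training length

**Theorem 1.** *Assume (C) and (S). There is $\delta_0>0$ such that the following holds for every $\delta\in(0,\delta_0)$ outside a countable set. For every $\vartheta>0$ there are a constant $C$ and a weak neighborhood $\mathcal U$ of $\nu$ such that, whenever $0<\rho\le1/C$ and $0\le\varepsilon\le\rho/C$, every $\varepsilon$-run with $\nu_T\in\mathcal U$ satisfies*

$$\#\{i\le M:\ |\hat y_i-y_i|>\rho\}\ \le\ \vartheta M+22\log_2(1/\rho)+C.\tag{5}$$

The count includes the pulses used for learning. Three consequences are immediate.

- **Without noise**, take $\rho=2^{-\vartheta M/22}$ with $M$ large. Outside a fraction $2\vartheta+C/M$ of the pulses, the error is exponentially small in the length of the record.
- **With spontaneous emission**, take $\varepsilon=4\sqrt D$ and $\rho=C\varepsilon$. Outside a fraction $2\vartheta$, the error is $O(\sqrt D)$ once $M$ exceeds a constant times $\log(1/D)$.
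- **The MARE has no other floor.** Take $\rho=\max(\sqrt\varepsilon,1/M)$. Since $y_i>\delta$ and errors are bounded, $\mathrm{MARE}\to0$ along any sequence of runs with $\varepsilon\to0$, $M\to\infty$ and $\nu_T\to\nu$.

Extreme pulses are covered by the same bound. If they form a fraction $f>0$ of the record, we choose $\vartheta\ll f$. They can affect the constant $C$, but not the order of the error.

The proof occupies the next three subsections.

### B. Amplitudes detect the instability

We use the following standard facts [17]. Under (C), $\nu$ has positive entropy. Almost everywhere there is an invariant splitting $V_+\oplus V_0\oplus V_-$ into lines with positive, zero and negative Lyapunov exponent. The line $V_0$ is spanned by $X$, and the angles between the lines decay at most subexponentially along orbits.

Almost every point lies on a smooth strong unstable curve, tangent to $V_+$ at its typical points. The conditional measures on these curves are equivalent to arc length. Given any set of full measure, a typical such curve therefore has almost all of its points in that set, and it lies in $\Lambda$.

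No orbit meets a typical unstable curve twice. Otherwise $|\Phi_{-t}u-\Phi_{t_*-t}u|\to0$ for some $t_*\ne0$, so $\Phi_{t_*}$ would fix $\nu$-almost every point and the entropy would vanish. We call the union of the orbits through an unstable curve a *leaf*. Distinct leaves are disjoint. Each leaf has measure zero, because it is a union of infinitely many disjoint time translates of one strip.

**Lemma 2.** *Almost every orbit avoids any given countable union of points and smooth curves.*

*Proof.* Only countably many leaves can meet the given set in positive length, and together they have measure zero. On any other leaf, parametrize an unstable arc by $\sigma(s)$. The map $(s,t)\mapsto\Phi_t\sigma(s)$ is an immersion, so the preimage of the given set has zero length. So does its projection to the $s$ axis. Absolute continuity of the conditional measures concludes the proof. ∎

Call a local maximum of $P$ along an orbit *visible* if $dP$ does not vanish on $V_+$ there. The next lemma is the central step.

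**Lemma 3.** *Under (C) and (S), almost every orbit has a visible maximum.*

*Proof.* **Exceptional heights.** Let $H$ be the set of values $P(v)$ at points $v\in\Lambda$ such that $\dot P(v)=0$ and $P(\Phi_tv)$ is monotone for all sufficiently negative $t$. We claim that $H$ is countable.

For such a point, $P$ is constant on the backward limit set. By (G2) and (S), that set is one hyperbolic steady state $e\in\Lambda$, and $v$ lies on its unstable manifold. This manifold is not three-dimensional, since a source cannot belong to $\Lambda$.

If it is two-dimensional, (S) says that $e$ has a nonreal unstable pair. By (2), the plane $\ker dP$ is not invariant at $e$, so $dP$ is nonzero on the unstable plane. Backward orbits spiral into $e$, and $P-P(e)$ changes sign infinitely often. This forces $v=e$.

Hence $v$ is a steady state or lies on one of finitely many one-dimensional separatrices. Along each separatrix the analytic function $P$ has countably many critical points. This proves the claim.

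**Ridges.** Suppose that the lemma is false. By ergodicity, almost no orbit has a visible maximum. By Lemma 2 and (G2), almost every orbit also avoids $\{\dot P=\ddot P=0\}$ and all $\Gamma_c$ with $c\in H$. Take an open unstable arc $\sigma(s)$ such that $\sigma(0)$ and almost all of its other points are typical and have these properties. Put

$$p(s,t)=P(\Phi_t\sigma(s)).$$

A *ridge* is a connected component of $\{p_t=0,\ p_{tt}<0\}$. It is a graph $t=\tau(s)$ over an open interval. Along it $p_s=0$ almost everywhere, and hence everywhere. Each ridge thus has a constant height $c>0$, is mapped into $\Gamma_c$, and satisfies $c\notin H$.

A ridge can end at an interior value $s_*$ only by escaping to $|t|=\infty$. To see this, differentiate $p_s=p_t=0$ along the ridge, which gives

$$p_{ss}\,p_{tt}=p_{st}^2 .$$

At a finite limit point with $p_{tt}<0$, the implicit function theorem continues the ridge. At one with $p_{tt}=0$, we also have $p_{st}=0$. Both $dP$ and $d\dot P$ then vanish on the tangent plane of the leaf, which contradicts (G1).

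**Ridges do not escape.** The forward orbit of $\sigma(0)$ has infinitely many maxima. Otherwise $P$ would be constant on its limit set $\Lambda$, contrary to (G2). Let $\tau_0<\tau_1<\cdots$ be the ridges through its consecutive maxima. Let $J$ be a compact interval around $0$ on which $\tau_0$ is defined. We show by induction that every $\tau_n$ is defined on $J$.

Suppose that $\tau_n$ is, and that $\tau_{n+1}$ ends at $s_*\in J$. Ridges do not cross, so $\tau_{n+1}(s)\to+\infty$ as $s\to s_*$. No ridge lies between $\tau_n$ and $\tau_{n+1}$ for $s$ between $0$ and $s_*$. Such a ridge would be trapped, and would continue to $s=0$ between two consecutive maxima.

Let $v\in\Lambda$ be a limit point of $\Phi_{\tau_{n+1}(s)}\sigma(s)$ as $s\to s_*$ through typical values. These points have no maximum in their past for a time $\tau_{n+1}(s)-\tau_n(s)\to\infty$. Strict maxima persist under perturbation, so the backward orbit of $v$ has none. By analyticity, $P$ is eventually monotone along it. The height of $\tau_{n+1}$ is then in $H$, a contradiction.

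**Length.** Each curve $u_n(s)=\Phi_{\tau_n(s)}\sigma(s)$, $s\in J$, maps injectively into the intersection of $\Lambda$ with a single ellipse. By (G1), the lengths of these curves are bounded. On the other hand,

$$u_n'=d\Phi_{\tau_n}\sigma'+\tau_n'X .$$

For almost every $s$, the component of this vector normal to $X$ tends to infinity. Indeed, $\tau_n(s)\to\infty$, the first term grows exponentially in $\tau_n(s)$, and its angle with $X$ is subexponential. By Fatou's lemma the lengths tend to infinity. This contradiction proves the lemma. ∎

A strict maximum is a pulse at every sufficiently fine resolution. By ergodicity, there are therefore $\delta_0,c_*>0$ such that almost every forward orbit has, with positive frequency, pulses of resolution $\delta_0$ at which

$$\big\|dP|_{V_+}\big\|\ge c_* .\tag{6}$$

They remain pulses for every $\delta<\delta_0$. This is the $\delta_0$ of Theorem 1.

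### C. Error growth over one window

For an integer $\ell$, let $f_u(t)=P(\Phi_tu)$ on $[0,\ell]$, and let $Y(u)$ be its vector of amplitudes. The function $\delta\mapsto\int2^{-n_\delta(f_u)}\,d\nu$ is monotone. We exclude its discontinuities for all $\ell$, which form a countable set. For every remaining $\delta$, Lemma 1(b) applies to $f_u$ for almost every $u$.

**Lemma 4.** *Let $\zeta>0$. For every sufficiently large $\ell$ there are an open set $G$ with $\nu(G)>1-\zeta$ and constants $r_0,A>0$ such that, for all $u\in G$:*

*(a) continuous signals within $r_0$ of $f_u$ have equally many pulses, and their amplitudes are $1$-Lipschitz in the uniform norm;*

*(b) for $|v-u|\le r_0$,*

$$|\Phi_\ell v-\Phi_\ell u|\le\ell\,|v-u|+A\,\|Y(v)-Y(u)\|_\infty.\tag{7}$$

*Proof.* Near a typical $u$, each $Y_j$ is the maximum of $f_v$ over a fixed time interval. By Lemma 2 and (G2), this maximum is attained for $v=u$ at finitely many nondegenerate critical points. Each critical value continues to an analytic function of $v$ that is constant along orbits.

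If two of these functions agree at $u$ without being identical, the orbit of $u$ meets the zero set of a nonzero analytic function on a cross-section. Countably many such functions cover all cases, and their zero sets are countable unions of points and curves. Lemma 2 excludes this possibility. So $Y$ is analytic near almost every $u$, and

$$dY_j(u)=dP\circ d\Phi_{t_j}(u),$$

where $t_j$ is the time of pulse $j$.

As $\ell$ grows, the kernel of $dY(u)$ decreases, so it is eventually a fixed subspace $K$. If a vector $\mathbf v$ has a nonzero $V_+$ component, (6) makes $dP(d\Phi_{t_j}\mathbf v)$ unbounded. Hence $K\subset V_0\oplus V_-$, where $d\Phi_t$ is bounded for $t\ge0$. For large $\ell$, it follows that $|d\Phi_\ell\mathbf v|\le(\ell-1)|\mathbf v|$ on $K$. Since $dY$ is injective on $K^\perp$, there is $A$ with

$$|d\Phi_\ell\mathbf v|\le(\ell-1)|\mathbf v|+A\|dY\mathbf v\|_\infty\qquad\text{for all }\mathbf v .$$

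Continuous differentiability now gives (7) for all pairs of points in a neighborhood of $u$. For large $\ell$, this holds on a set of measure greater than $1-\zeta$. Take a compact subset that still has measure greater than $1-\zeta$, and cover it by finitely many smaller neighborhoods. This yields $G$, $r_0$ and $A$. ∎

### D. Proof of Theorem 1

Below, $L$ denotes constants independent of $\zeta,\ell,\rho$. Constants $L_\ell$ may also depend on $\ell$ and $G$. We fix $\zeta$, then $\ell$, then the ratios $r/\rho$ and $h/r$, and finally $C$.

**Pulse rate.** For small $\varepsilon$, (3) prevents $P$ from moving by $\delta$ in less than a fixed time. An interval of length $\ell$ thus contains at most $L\ell$ pulses.

Conversely, there is an open set $G_0$ of positive measure from which a pulse follows within a fixed time, also under small noise. Let $\mathcal U$ consist of the measures giving mass greater than $1-\zeta$ to $G$ and greater than $\nu(G_0)/2$ to $G_0$. This set is weakly open, and $\nu_T\in\mathcal U$ implies

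$$T\le L(M+1).\tag{8}$$

**Windows.** Divide the run into consecutive windows of length $\ell$, leaving an incomplete piece at each end. By averaging over the offset, we can arrange that at most $\zeta T/\ell$ of the initial states $u_k$ lie outside $G$.

Let $W_k$ be the largest increment of $w$ from the start of window $k$. Then $\sum W_k\le4\varepsilon T$. A window is *good* if $u_k\in G$ and $W_k\le h$, and *bad* otherwise. For $C$ large we have $\varepsilon\le\zeta h/\ell$, so at most $5\zeta T/\ell$ windows are bad.

We now exhibit favorable choices for the tracker, and count a choice of probability $2^{-j}$ as costing $j$ bits. It selects our $\ell,r,h$, the grid model nearest to the true one, and the grid state nearest to $u_0$. It skips the first incomplete piece. This costs $9\log_2(1/\rho)$ bits plus a constant independent of $\rho$, since there are six parameters and three state variables.

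We maintain two properties at the start of each window: $|z-u_k|\le r$, and exactly the earlier pulses have been read.

**Good windows.** The tracker fits. The optional skips remove the end pulses allowed by Lemma 1(a), with at most two misses.

By Gronwall's inequality, the actual signal is within $L_\ell h$ of $f_{u_k}$. The model signal from any candidate $v$ is within $L_\ell h$ of $f_v$, which is within $L_\ell r$ of $f_{u_k}$. For small $\rho$, Lemma 4(a) applies to all these signals. The remaining forecasts therefore have error at most $L_\ell r$, which is below $\rho/2$ once $r/\rho$ is small.

The point of $h\mathbb Z^3$ nearest to $u_k$ is a candidate, with misfit at most $L_\ell h$. The selected point $v$ thus satisfies $|v-u_k|\le3r$ and $\|Y(v)-Y(u_k)\|_\infty\le L_\ell h$. By (7),

$$|z'-u_{k+1}|\le3\ell r+L_\ell h\le4\ell r$$

once $h/r$ is small. Correcting $z'$ to within $r$ of $u_{k+1}$ costs at most $L\log\ell$ bits.

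**Bad windows.** The tracker coasts and skips the right number of pulses, at a cost of at most $L\ell$ bits and $L\ell$ misses. Gronwall's inequality gives

$$|z'-u_{k+1}|\le e^{L\ell}(r+W_k).$$

The correction therefore costs at most $L(\ell+W_k/r)$ bits. Neither this bound nor the one for good windows contains a term in $\log(1/\rho)$.

**Total.** The two incomplete pieces add at most $L\ell$ misses. Since $\varepsilon/r\le\zeta$, the bits and misses add up to

$$q+m\le9\log_2(1/\rho)+LT\left(\frac{\log\ell}{\ell}+\zeta\right)+\text{const}.$$

We insert this in (4), use (8), and take $\zeta$ small and $\ell$ large. Because $9/\log_2(4/3)<22$, the number of misses is at most the right side of (5). Any other forecast is within $\rho/2+\varepsilon\le\rho$ of the true amplitude. ∎

### E. Memory of the pulse sequence

Without noise, $\nu$ induces a stationary law for the amplitudes $(y_i)_{i\in\mathbb Z}$, obtained by starting at a typical pulse.

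**Corollary 1.** *Under the assumptions of Theorem 1, $y_0$ is almost surely a function of $y_{-1},y_{-2},\dots$*

*Proof.* Fix $\vartheta$ and a small $\rho$. By (5) and bounded convergence, the average over $i\le M$ of $\Pr(|\hat y_i-y_i|>\rho)$ is below $2\vartheta$ for large $M$. Some index $i$ has the same bound. By stationarity, $y_0$ is within $\rho$ of a function of its past with probability at least $1-2\vartheta$. Letting $\vartheta,\rho\to0$ shows that $y_0$ is a limit in probability of such functions. ∎

The proofs also apply to the maxima of $z$ in the classical Lorenz equations, where no hypothesis is left unverified. Tucker [18] proved (C). The only steady state in the attractor is the origin, which satisfies (S). The curves $\Gamma_c=\{z=c,\ xy=8c/3\}$ satisfy (G1) for $c\ne0$, and Lemma 2 disposes of $c=0$. On each of these curves, $\ddot z=10y^2+(28-c)x^2-11xy$ has finitely many zeros, which gives (G2). Corollary 1 therefore holds unconditionally for the sequence studied in [5], at the resolutions allowed in Theorem 1.

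### F. The limit set by noise

The order $\sqrt D$ cannot be improved. The next result needs neither (C) nor (S). It even allows the forecaster to know the parameters and the entire state history until the previous pulse is confirmed.

**Theorem 2.** *Fix the parameters, $B$ and $\delta$. There are $L,c>0$ such that, for $0<D\le c$, $\varepsilon\le c$, $\rho>0$ and every forecaster,*

$$\mathbb E\Big[\mathbf 1_{\varepsilon\text{-run}}\ \#\{i\le M:|\hat y_i-y_i|\le\rho\}\Big]\le LT\left(\frac{\rho}{\sqrt D}+e^{-c/D}\right).\tag{9}$$

*Proof.* Call an interval of length $2s\le1$ *calm* if the increments of $w$ from its start stay below $3\sqrt c$. All such intervals in an $\varepsilon$-run are calm. Choose $s$ and $c$ so small that, on a calm interval starting in $B$, $P$ varies by less than $\delta/4$ and $E$ by less than $\sqrt\delta/4$.

Suppose that pulse $i$ lies in $[t+s,t+2s)$, where $t$ is a multiple of $s$. By Lemma 1(a), it is the only pulse there, and the previous pulse was confirmed before $t$. So $\hat y_i$ equals the forecast $\hat y$ held at time $t$. Moreover, $P(t)\ge\delta/2$ and

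$$y_i=Z:=\max_{[t+s,\,t+2s]}P .$$

Condition on the history up to $t$, with $u(t)\in B$ and $P(t)\ge\delta/2$. Let $\chi$ rise linearly from $0$ to $1$ on $[t,t+s]$ and then stay at $1$. Define

$$E^*(t')=E(t')+a\,\chi(t')E(t),\qquad a=3\rho/P(t),$$

and let $N^*$ solve the carrier equation driven by $E^*$, with $N^*(t)=N(t)$. By Gronwall's inequality, $(E^*,N^*)$ solves (1) with an additional adapted drift of size at most $La$, acting only on the field. Girsanov's theorem bounds the relative entropy of the two laws by $La^2/D$. By Pinsker's inequality, their total variation distance is at most $L\rho/\sqrt D$.

On a calm interval, $\mathrm{Re}[E(t')\overline{E(t)}]\ge P(t)/2$. The maximum $Z^*$ for the shifted path therefore satisfies $Z^*\ge Z+3\rho$. Consequently,

$$\begin{aligned}\Pr(|Z-\hat y|\le\rho)&\le\Pr(Z\le\hat y+\rho)-\Pr(Z^*\le\hat y+\rho)+\Pr(\text{not calm})\\&\le L\rho/\sqrt D+4e^{-c/D}.\end{aligned}$$

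Summing over the at most $T/s$ values of $t$ proves (9). ∎

In the regime of Theorem 1, (8) and (9) show that errors much smaller than $\sqrt D$ occur for only a small fraction of the pulses. The best achievable median error, and likewise every other fixed quantile, is thus of exact order $\sqrt D$ as $D\to0$. The MARE is at least of that order. A plateau like those seen in [4] is unavoidable for every algorithm.

### G. Comparison with nearest neighbors

The $k$-nearest neighbor rule averages the outputs of the $k$ training examples whose $n$ preceding amplitudes are closest to the current ones in Euclidean distance. It was the most accurate method for noise-free extreme pulses in [4].

**Proposition 2.** *Assume (C), (S), $\delta<\delta_0$ and $D=0$. There are $f,\lambda>0$ with the following property. Train the rule on any $M\ge2$ examples, with any $k$, and test it on an independent typical orbit. If $M^{2n}\le\lambda/\rho$, its error exceeds $\rho$ for at least a fraction $f$ of the pulses.*

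*Proof.* With ties broken by index, the output is constant on each face of the arrangement of bisecting hyperplanes of the training inputs. There are at most $M(M-1)/2$ hyperplanes in $\mathbb R^n$, and hence at most $M^{2n}$ faces. The amplitudes predicted within $\rho$ lie in a set of length at most $2\rho M^{2n}$.

By (6), visible pulses form a positive fraction $2f$ of all pulses. Their amplitudes have an absolutely continuous distribution. Indeed, along an unstable arc each such amplitude is locally a smooth function with nonzero derivative, and the conditional measure is absolutely continuous. For small $\lambda$, any set of length at most $2\lambda$ thus contains at most half of them. The ergodic theorem completes the proof. ∎

With the three inputs used in [4], nearest neighbors need at least of order $\rho^{-1/6}$ examples. Theorem 1 needs of order $\log(1/\rho)$. This is a separation of the kind discussed in [13], here proved for the nonlinear laser with unknown parameters and without assuming embedding or detectability.

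The gain does not depend on knowing the precise form of Eq. (1). The proof only needs a box of models that contains the true one and depends smoothly on its parameters. Taking all cubic vector fields on $\mathbb R^3$, with 60 coefficients, changes the number $22$ in (5) to $152$.

## V. Conclusions

We have shown that the amplitudes of chaotic laser pulses carry enough information to predict the next amplitude, whether or not the regime contains extreme pulses. Spontaneous emission sets an error scale of exact order $\sqrt D$, and a record of logarithmic length suffices to reach it. The proof replaces the genericity assumptions of embedding theory by a property of the rate equations: peaks of equal height lie on a curve of bounded length.

The results have limits. The existence of an SRB measure for the laser is assumed, as is the closeness of the noisy statistics to it. The latter may fail when noise causes jumps between regimes, as reported in [4] at $\mu=2.45$. The constant $C$ is not explicit, and the forecaster is designed to economize on data, not on computation. We therefore claim no numerical improvement at a particular value of $D$.

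Two questions remain open. The first is whether the MARE itself is $O(\sqrt D)$, since Theorem 1 leaves a small exceptional fraction of pulses. The second is whether a fixed number of preceding amplitudes, such as three, suffices for exact prediction without noise.
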